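# Nanoptera and anti-resonances in woodpile chains and diatomic granular chains with contact exponent near one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study traveling waves in precompressed woodpile chains and diatomic granular chains whose contact exponent $\alpha$ is close to $1$. We prove that both chains have nanoptera, and we determine the amplitude of their exponentially small oscillations with an explicit prefactor and an error bound. The mass ratio need not be small, and the result is uniform from the speed of sound up to any fixed wave height. The oscillations come from complex points at which the overlap of adjacent particles vanishes. Their interference gives a necessary and sufficient condition for a symmetric single-hump solitary wave, and we show that both chains have many such waves. Our proof does not reach the Hertzian exponent $\alpha=3/2$. For that exponent, we argue heuristically that the same mechanism explains why an earlier analysis missed every second anti-resonance.

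## 1 Introduction

### 1.1 Particle Chains

Consider particles that repel each other with a force proportional to the power $\alpha=1+\nu$ of their overlap. We measure the displacements $u_n$ in units of the precompression, so the overlap at the $n$-th contact is $1+r_n$, where $r_n=u_n-u_{n+1}$. After rescaling time, the excess force is
$$
\phi_n=r_n+\nu N(r_n),\qquad N(r)=\frac{(1+r)^\alpha-1-\alpha r}{\alpha\nu}.
$$
As $\nu\to0$, the function $N$ tends to $N_0(r)=(1+r)\log(1+r)-r$.

Let $\mu=\eta^2\in(0,1)$ be the mass ratio. In a woodpile chain, each particle carries a linear resonator of stiffness $\kappa>0$:
$$
\ddot u_n=\phi_{n-1}-\phi_n-\kappa(u_n-v_n),\qquad \mu\ddot v_n=\kappa(u_n-v_n). \tag{1}
$$
In a diatomic chain,
$$
m_n\ddot u_n=\phi_{n-1}-\phi_n, \tag{2}
$$
where $m_n=1$ for even $n$ and $m_n=\mu$ for odd $n$. We describe all waves by their relative displacements.

For monoatomic chains, the limit $\alpha\to1$ leads to a logarithmic Korteweg–de Vries (KdV) equation [13]. Dumas and Pelinovsky [14] justified this reduction under precompression.

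### 1.2 Nanoptera

A nanopteron is a traveling pulse with a small oscillatory tail that does not decay. At an "anti-resonance", the tail vanishes and the wave is solitary.

Deng, Lustri, and Porter [1] computed these tails formally for small $\eta$ and small wave height, using the complex poles of a KdV soliton. They found no anti-resonances in the woodpile chain. In the diatomic Hertzian chain, they recovered only half of the anti-resonances in their simulations, and they left the reason open. Other formal and numerical studies include [2–6]. In particular, Deng and Lustri [2] improved woodpile predictions by numerical analytic continuation.

Nanoptera have been constructed rigorously in several lattice limits [9–12, 20], with exponentially small tails in [11]. These constructions do not give the leading-order amplitude. Woodpile chains are also known to have solitary waves under an algebraic condition of Kevrekidis, Stefanov, and Xu [7, 8]. Faver, Goodman, and Wright [8] asked whether solitary waves also occur when this condition fails.

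Alfimov, Medvedeva, and Pelinovsky [15] predicted that two singularities at equal height produce a sequence of localized waves. Baldomá, Guardia, and Pelinovsky [16] proved this for a fourth-order differential equation; see also [17]. We use this mechanism, Beale's decomposition into a core and a periodic tail [18], and the established technique of estimating solutions in a complex strip (see, e.g., [19]).

### 1.3 Outline of the Paper

We prove that, for small $\nu$, each chain has a two-sided nanopteron whose oscillation amplitude is
$$
4\pi\gamma\,\mathcal K\,\varepsilon^3\sqrt{\lambda^2+\tfrac12}\;e^{-\pi k_*/\ell}\,\Big|\sin\theta+O(\varepsilon|\log\varepsilon|^C)\Big|,\qquad \theta=\frac{k_*X_0(\lambda)}{\varepsilon}. \tag{3}
$$
Here $\ell$ is the decay rate of the core, $k_*$ is the resonant wavenumber, $\gamma$ is a dispersion coefficient, and $\varepsilon=\sqrt{\nu/\gamma}$. The parameter $\lambda=\ell/\varepsilon$ sets the wave height. The integral $X_0$ is given in (8), and the coupling constant $\mathcal K$ is given in Theorems 2 and 3.

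In Section 2, we prove (3) for a general profile equation and characterize its single-hump solitary waves. In Sections 3 and 4, we apply this result to the two chains, count anti-resonances, and compare with [1]. We conclude in Section 5. Appendix A contains the linear estimates.

## 2 Exponential Asymptotics

### 2.1 The Profile Equation

A traveling wave has a profile $r(\xi)$ with one component (woodpile) or two components (diatomic). With $\hat r(k)=\int re^{-ik\xi}\,\mathrm d\xi$, it satisfies
$$
\mathcal A_0(k)\,\hat r=\nu\,\mathcal A_1(k)\,\widehat{N(r)}, \tag{4}
$$
where $\mathcal A_0$ and $\mathcal A_1$ are symbols of differential–difference operators and $N$ acts componentwise. Let $\mathbf 1$ be the vector of ones, let $P$ be the orthogonal projection onto it, and let $J$ reverse the order of the components. We call $r$ *symmetric* if it is real on the real axis and $r(-\xi)=Jr(\xi)$.

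We label the wave speed by a small number $\ell>0$. In Sections 3 and 4, we verify that $K=\mathcal A_0^{-1}\mathcal A_1$ has the form
$$
\gamma K(k)=\frac{P}{k^2+\ell^2}+\varpi\left(\frac{\mathbf e\mathbf e^\dagger}{k-k_*}-\frac{\bar{\mathbf e}\bar{\mathbf e}^\dagger}{k+k_*}\right)+M(k), \tag{5}
$$
with the following properties.

- The numbers $\gamma$, $k_*$, and $\mathbf e^\dagger\mathbf 1$ lie between positive constants, and $0\le\varpi\le C$.
- The unit vector $\mathbf e$ satisfies $\mathcal A_0(k_*)\mathbf e=0$ and $J\mathbf e=\bar{\mathbf e}$.
- For real $k$, we have $K(-k)=JK(k)J=\overline{K(k)}$.
- The function $M$ is analytic and $O(1/(1+|k|))$ in a fixed strip about the real axis.
- All of these quantities depend smoothly on the parameters, up to $\ell=0$.

Set
$$
\varepsilon=\sqrt{\nu/\gamma},\qquad X=\varepsilon\xi,\qquad \lambda=\ell/\varepsilon,\qquad p=k_*/\varepsilon,\qquad \sigma=\pi/\lambda .
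$$
We use $\lambda\in(0,\Lambda]$ in place of $\ell$, where $\Lambda$ is arbitrary but fixed. The parameters $\eta$ and $\kappa$ range over fixed compact subsets of $(0,1)$ and $(0,\infty)$. Constants depend only on $\Lambda$ and these sets. We write $\tilde O(\varepsilon^j)$ for $O(\varepsilon^j|\log\varepsilon|^C)$, and we write $f^*(X)=\overline{f(\bar X)}$. For the rest of this section, hats denote transforms in $X$.

Let $G=(\lambda^2-\partial_X^2)^{-1}$, and let $\mathcal M$ be the multiplier with symbol $M(\varepsilon\,\cdot)$. Consider the system
$$
r=(PG+\varepsilon^2\mathcal M)N(r)+\mathbf e w+\bar{\mathbf e}w^*,\qquad w'-ipw=i\varepsilon\varpi\,\mathbf e^\dagger N(r). \tag{6}
$$
Every bounded solution of (6) solves (4). To see this, apply $\mathcal A_0$ and note that $\mathcal A_0(k)\mathbf e/(k-k_*)$ is entire. Conversely, an exponentially localized solution of (4) has a bounded transform. Therefore $\varpi\,\mathbf e^\dagger\widehat{N(r)}(p)=0$, and (6) holds with a localized $w$.

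### 2.2 Leading-Order Solution

At leading order, $r=R\mathbf 1$, where $R$ is the even positive decaying solution of
$$
R''=\lambda^2R-N_0(R).
$$
This is the wave of [14]. It satisfies $R'^2=R^2(\lambda^2-T(R))$, where
$$
T(R)=\int_0^1\frac{(1-t)^2R}{1+tR}\,\mathrm dt=\frac{(1+R)^2\log(1+R)}{R^2}-\frac1R-\frac32 . \tag{7}
$$
Its height $R_m$ solves $T(R_m)=\lambda^2$, so it can take any positive value. Define
$$
X_0(\lambda)=\mathrm{p.v.}\!\int_{-1}^{R_m}\frac{\mathrm dR}{R\sqrt{\lambda^2-T(R)}} . \tag{8}
$$
For $X=x+iy$ with $|y|\le\sigma$, put
$$
d=1+\sigma-|y|,\qquad D=\sqrt{x^2+d^2},\qquad W=e^{-\lambda|x|/4}/D,
$$
and let $V=\log(1+R)$ and $F=N_0(R)$.

**Lemma 1.** *The function $R$ is analytic for $|y|<\sigma$ and continuous for $|y|\le\sigma$. The overlap $1+R$ avoids $(-\infty,0]$ except at the four points $\pm X_0\pm i\sigma$, where it vanishes. The function $X_0$ extends to a positive continuous function on $[0,\Lambda]$. Moreover:*

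(a) $|R|+d|R'|+d^2|R''|\le CW^2$;

(b) $|1+R|\ge C^{-1}\min(1,\text{distance to the four points})$;

(c) $|V|\le 13/D^2+C\lambda^2$ *when* $D\ge C$.

*Proof.* We study the inverse function
$$
X(R)=\int_R^{R_m}\frac{\mathrm dt}{t\sqrt{\lambda^2-T(t)}}
$$
on $\operatorname{Im}R\le0$. By (7), $\operatorname{Im}T<0$ in the open lower half-plane and on the lower edge of $(-\infty,-1)$. Hence $\mathrm dX/\mathrm d\log R=-(\lambda^2-T)^{-1/2}$ is nonzero and lies in the second quadrant. Since $\log R$ ranges over a convex strip, $X$ is injective.

The boundary values are as follows.

- The interval $(0,R_m]$ maps onto $[0,\infty)$, and $[R_m,\infty)$ maps onto the positive imaginary axis.
- Near $R=0$, we have $X=-\lambda^{-1}\log R+\text{a real constant}+O(R)$. Thus $[-1,0)$ maps onto $[X_0,\infty)+i\sigma$.
- Along $R<-1$, the value of $\operatorname{Im}X$ increases strictly from $\sigma$.
- As $R\to\infty$, we have $T\sim\log R$. Thus $\operatorname{Im}X\to+\infty$ and $\operatorname{Re}X\to0$.

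It follows that
$$
X_0=\int_1^\infty\operatorname{Re}\,[\lambda^2-T(-t-i0)]^{-1/2}\,\frac{\mathrm dt}{t}.
$$
The integrand is positive and is $O(t^{-1}\log^{-3/2}t)$ at infinity, which gives the claim about $X_0$.

The image of the open half-plane meets the half-strip $\{x>0,\ 0<y<\sigma\}$, and the boundary of the image does not. The image therefore contains the half-strip. Inversion and reflection in the two axes give the continuation of $R$. Part (b) holds because $|\mathrm dX/\mathrm dR|\le C$ for $|1+R|\le1/2$.

If $\lambda$ is bounded below, compactness and the expansion at $R=0$ give $|R|\le CW^2$ and (c).

Now let $\lambda$ be small, and fix a small $\delta>0$. For $|R|\le\delta$, the function $T=R/3+O(R^2)$ is a coordinate, and $\mathrm dR/R=(1/T+O(1))\,\mathrm dT$. With $Y=\sqrt{\lambda^2-T}$, integration gives $X=(2/\lambda)\operatorname{artanh}(Y/\lambda)+O(1)$. Equivalently,
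$$
T=-\frac{\lambda^2}{\sinh^2(\lambda\zeta/2)},\qquad \zeta=X-i\sigma+O(1). \tag{9}
$$
In particular, $X-i\sigma=O(1)$ on $|R|=\delta$. For $|R|\ge\delta$, the derivative $\mathrm dX/\mathrm d\log R$ is uniformly bounded, and $\operatorname{Im}X-\sigma\to\infty$ uniformly as $R\to\infty$. So the points of the half-strip with $|R|\ge\delta$ have $|R|\le C$ and $D\le C$.

For $D\ge C$, equation (9) gives $|R|\le CW^2$ and $|T|\le4/|\zeta|^2+C\lambda^2$. Since $V=3T+O(T^2)$, part (c) follows. The derivative bounds in (a) follow from the differential equation, its first integral, and $\lambda\le C/d$. ∎

The points $\pm X_0\pm i\sigma$ are *contact-loss points*. Their contribution to the transform of $F$ is explicit.

**Lemma 2.** *With $b=\sqrt{\lambda^2+1/2}$,*
$$
\hat F(p)=4\pi b\,p^{-2}e^{-p\sigma}\big[\sin(pX_0)+\tilde O(\varepsilon)\big].
$$

*Proof.* Near $X_\pm=\pm X_0+i\sigma$, the first integral gives $1+R=\pm b(X-X_\pm)+O(|X-X_\pm|^2)$. Also,
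$$
F'''=-\frac{R'^3}{(1+R)^2}+\frac{3R'R''}{1+R}+VR'''.
$$
On the line $y=\sigma-\varepsilon$, the function $F'''$ therefore equals $-b(X-X_+)^{-2}+b(X-X_-)^{-2}$ plus a term whose $L^1$ norm is $\tilde O(1)$. Since $F$ is even, $ip^3\hat F(p)=\int F'''e^{ipX}\,\mathrm dX$. We move the contour to this line and evaluate the two pole terms by residues. This gives
$$
ip^3\hat F(p)=e^{-p\sigma}\big[4\pi ipb\sin(pX_0)+\tilde O(1)\big],
$$
because $e^{p\varepsilon}=e^{k_*}$ is bounded. ∎

The rest of this section shows that corrections to $R$ do not change this leading term.

### 2.3 Linear Estimates

For $0\le H\le\sigma-\varepsilon$, we consider analytic functions on $|y|<H$. When $H=0$, we consider continuous functions on $\mathbb R$. Define
$$
\|g\|=\sup\frac{|g|}{Wd^{-3}},\qquad
[g]=\sup_{X,\pm}\frac{\left|\int_X^\infty e^{\pm ip(X-Z)}g(Z)\,\mathrm dZ\right|}{Wd^{-3}},\qquad
\|g\|_*=\sup\frac{|g|}{Wd^{-5}}+[g].
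$$
The integral follows the horizontal ray that points away from the imaginary axis (either ray if $x=0$). Because $W\le1/d$ and $\int_{|x|}^\infty W^2\le CW$,
$$
|g|\le W^2d^{-4}\quad\Longrightarrow\quad\|g\|_*\le C. \tag{10}
$$

Let $s$ be the odd function with $s(+\infty)=1$ whose derivative is proportional to $(\sin X/X)^4\operatorname{sech}^8(\lambda X/8)$. For $|y|\le2\sigma$,
$$
|s-\operatorname{sgn}x|+|s'|+|s''|\le Ce^{4|y|}(1+|x|)^{-3}e^{-\lambda|x|}. \tag{11}
$$
For $\max(0,H-1)\le H'\le H$, define
$$
\mathcal Og(X)=\int_{-\infty}^Xe^{ip(X-Z)}g(Z)\,\mathrm dZ-\tfrac12\hat g(p)\,e^{ipX}\big[1+s(X+iH')\big].
$$
This function is localized. It solves $w'-ipw=g$ if and only if $\hat g(p)=0$. If $g(-X)=-g^*(X)$, then $\hat g(p)$ is imaginary and $\mathcal Og(-X)=(\mathcal Og)^*(X)$.

**Lemma 3.** *The following bounds are uniform in $H$ and $H'$.*

(a) $\|\mathcal Mg\|\le C\|g\|$ *and* $\|\mathcal Mg-M(0)g\|\le C\varepsilon\|g'\|$.

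(b) $|\hat g(p)|\le 2e^{-pH}(1+\sigma-H)^{-4}[g]$ *and* $\|\mathcal Og\|\le C[g]$.

(c) *Let $L=-\partial_X^2+\lambda^2-V$. For even $g$, the equation $LU=g$ has a unique even bounded solution, and $\|U\|+\|U'\|\le C\|g\|_*$.*

We prove this lemma in Appendix A.

### 2.4 The Oscillatory Tail

In this subsection, $H=\sigma-\varepsilon$. Put $\Xi=e^{pH+1}$. Let $a$ be real, with
$$
\tilde a:=\Xi|a|\le\varepsilon^3|\log\varepsilon|.
$$
We seek a symmetric periodic solution $(r,w)=(\Phi,\Psi)$ of (6), with $\Phi=\sum\Phi_me^{imqX}$ and $\Psi_1=a$. Writing $Q=N(\Phi)$, we must solve
$$
q=p+\frac{\varepsilon\varpi\,\mathbf e^\dagger Q_1}{a},\qquad \Psi_m=\frac{\varepsilon\varpi\,\mathbf e^\dagger Q_m}{mq-p}\quad(m\ne1),
$$
$$
\Phi_m=\Big(\frac{P}{m^2q^2+\lambda^2}+\varepsilon^2M(\varepsilon mq)\Big)Q_m+\mathbf e\Psi_m+\bar{\mathbf e}\Psi_{-m}.
$$
Symmetry makes $q$ and $\Psi_m$ real. For $a=0$, we take $\Phi=\Psi=0$ and $q=p$.

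We use the submultiplicative norm $|\Phi|_\Xi=\sum\Xi^{\max(|m|,1)}|\Phi_m|$. On the ball $|\Phi|_\Xi\le4\tilde a$, the map $\Phi\mapsto Q$ has size $O(\tilde a^2)$ and Lipschitz constant $O(\tilde a)$. The same bounds hold for each $\Xi^2Q_m$, because $\sum|\Phi_m|\le|\Phi|_\Xi/\Xi$. Hence $q=p+O(a)$, and $q$ is uniformly Lipschitz in $\Phi$.

The multipliers and their $q$-derivatives are bounded uniformly in $m$, except for $P/\lambda^2$ at $m=0$. That term is offset by the spare factor $1/\Xi\le C\lambda^2$. The system is therefore a contraction. Its solution is continuous in $a$ and satisfies
$$
|\Psi-ae^{iqX}|_\Xi\le C\tilde a^2,\qquad \Phi=2a\operatorname{Re}(\mathbf e e^{iqX})+O(a^2/\lambda^2)\ \text{ on }\mathbb R. \tag{12}
$$

We next join the two translates $\Phi_\pm=\Phi(\cdot\pm\pi/2q)$. For any series of this form, define
$$
\Phi^\sharp=\sum_{m\text{ even}}i^m\Phi_me^{imqX}+\sum_{m\text{ odd}}i^m\Phi_me^{imqX}\,s(X+iH\operatorname{sgn}m).
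$$
This operation commutes with $*$ and with $X\mapsto-X$. Let
$$
E=e^{-(H-|y|)}(1+|x|)^{-3}e^{-\lambda|x|},
$$
so that $E\le CW^2d^{-4}$. By (11) and $|q-p|H\le1$,
$$
|\Phi_\pm|\le|\Phi|_\Xi\,e^{-p(H-|y|)},\qquad |\Phi^\sharp-\Phi_\pm|\le C|\Phi|_\Xi E\quad\text{for }\pm x\ge0. \tag{13}
$$

Joining the translates produces three errors:
$$
\mathcal E_1=((GQ)^\sharp)''-((GQ)'')^\sharp,\qquad \mathcal E_2=\mathcal MQ^\sharp-(\mathcal MQ)^\sharp,\qquad \mathcal E_3=(\Psi^\sharp)'-(\Psi')^\sharp .
$$
Note that $GQ^\sharp-(GQ)^\sharp=G\mathcal E_1$. Each error involves only odd modes and derivatives or increments of $s$. Thus (11)–(13) give
$$
|\mathcal E_1|+|\mathcal E_2|+|\mathcal E_3-ia\,s'(X+iH)e^{iqX}|+|N(\Phi^\sharp)-Q^\sharp|\le C\tilde a^2E. \tag{14}
$$
We also need the following bound, which we prove in Appendix A:
$$
\|N'(\Phi^\sharp)h\|_*\le C\tilde a\|h\|. \tag{15}
$$

### 2.5 Calculation of the Remainder

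We treat two cases together. Either $a=0$ and $H,H'$ are as in Section 2.3, or $a$ is as in Section 2.4 and $H=H'=\sigma-\varepsilon$.

Write $r=R\mathbf 1+\Phi^\sharp+h$ with $h$ symmetric, and define $f$, $\mathcal N$, and $g$ by
$$
f=N(r)-Q^\sharp=F\mathbf 1+Vh+\mathcal N(h),\qquad g=i\varepsilon\varpi\,\mathbf e^\dagger f-\mathcal E_3 .
$$
We take $w=\Psi^\sharp+\mathcal Og$. The second equation in (6) then holds exactly when $\hat g(p)=0$. Because $GF=R$, the first equation becomes
$$
h=h_1+h_2,\qquad
\begin{cases}h_1=\varepsilon^2(\mathcal Mf+\mathcal E_2)+\mathbf e\,\mathcal Og+\bar{\mathbf e}\,(\mathcal Og)^*,\\[2pt] h_2=L^{-1}P\,(Vh_1+\mathcal N(h)+\mathcal E_1).\end{cases} \tag{16}
$$
The right-hand side preserves symmetry.

**Lemma 4.** *For small $\nu$, equation (16) has a unique solution with $\|h\|\le\varepsilon^{3/2}$. It satisfies $\|h\|=\tilde O(\varepsilon^2)$. If $H=0$, it is unique in a ball $\|h\|\le\delta_1\lambda^{-2}$, for a fixed $\delta_1>0$. If $H=H'=\sigma-\varepsilon$, then $\hat f(p)$ and $\hat g(p)$ are continuous in $a$ and the parameters, and*
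$$
\hat f(p)=\hat F(p)\mathbf 1+e^{-p\sigma}\tilde O(\varepsilon^3). \tag{17}
$$

*Proof.* In the strip, $|1+R|\ge\varepsilon/C$ and $|V|=\tilde O(1)W^2$. We define $N(r)$ there by continuation from $1+R$. By (10), $\|Vh\|_*=\tilde O(1)\|h\|$.

We first estimate $\mathcal N$. We have $|N'(R)-V|\le C\nu|V|^2$ and $|(N-N_0)(R)|\le C\nu W^6$. Also,
$$
|N(R+\Phi^\sharp)-N(R)-N(\Phi^\sharp)|=\tilde O(1)|R||\Phi^\sharp|.
$$
With (10), (13), and (14), this shows that in the norm $\|\cdot\|_*$,
$$
\mathcal N(0)=(N-N_0)(R)\mathbf 1+\tilde O(\varepsilon^3)=O(\varepsilon^2).
$$
Since $N''(r)=(1+r)^{\nu-1}=O(1/\varepsilon)$,
$$
|N'(R+\Phi^\sharp+h)-V-N'(\Phi^\sharp)|=\tilde O(1)\,(\varepsilon^2+\|h\|/\varepsilon)\,W/d .
$$
By (10) and (15), on a ball of radius $\rho\le\varepsilon^{3/2}$, the map $\mathcal N$ from $\|\cdot\|$ to $\|\cdot\|_*$ has Lipschitz constant $\tilde O(1)(\varepsilon^2+\rho/\varepsilon)$.

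We next estimate $h_1$. Lemma 1 gives $\|F\|\le C$ and $\|F'\|+[F'']=\tilde O(1)$. Here we use that $1/(1+R)$ has only a logarithmic integral near a contact-loss point. The identity $\mathcal O(U'-ipU)=U$, applied twice, gives
$$
\mathcal OF=-\frac{F}{ip}+\frac{\mathcal OF''-F'}{(ip)^2}.
$$
By Lemma 3, at $h=0$ we therefore have
$$
h_1=\varepsilon^2F\mathbf c+\tilde O(\varepsilon^3) \tag{18}
$$
in the norm $\|\cdot\|$, where $\mathbf c$ is a bounded constant vector. The map $h\mapsto h_1$ has Lipschitz constant $\tilde O(\varepsilon)$.

Thus the right-hand side of (16) is $\tilde O(\varepsilon^2)$ at $h=0$ and has Lipschitz constant $\tilde O(\varepsilon^{1/2})$ on the stated ball. This proves existence and uniqueness. If $H=0$, then $1+R\ge1$ and $d\ge1/(C\lambda)$. The Lipschitz constant on a ball of radius $\rho$ is then $O(\varepsilon+\lambda^2\rho)$, which gives the larger uniqueness ball.

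At the fixed point, (18) and the expansion of $\mathcal N(0)$ remain valid for $h_1$ and $\mathcal N(h)$. Moreover, $\|h_2\|+\|h_2'\|=\tilde O(\varepsilon^2)$. Consequently, in the norm $\|\cdot\|_*$,
$$
f=F\mathbf 1+f_1+\tilde O(\varepsilon^3),\qquad f_1=V(h_2+\varepsilon^2F\mathbf c)+(N-N_0)(R)\mathbf 1 .
$$
On each horizontal line in the strip, $f_1'$ has $L^1$ norm $\tilde O(\varepsilon^2)$. One integration by parts gives $\hat f_1(p)=e^{-pH}\tilde O(\varepsilon^3)$. Lemma 3(b) handles the last term and proves (17).

Finally, take a convergent sequence of values of $a$ and the parameters. By Montel's theorem, a subsequence of the corresponding $h$ converges locally uniformly to an element of the limiting ball. Dominated convergence on $\mathbb R$ shows that this limit solves (16), so it is the unique solution. The transforms converge for the same reason. ∎

### 2.6 Amplitude of the Oscillations

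We call a symmetric solution of (4) a *single-hump solitary wave* if
$$
|r-R\mathbf 1|\le\delta_0\,\frac{\lambda^2e^{-\lambda|X|/4}}{1+\lambda|X|}\quad\text{on }\mathbb R,
$$
where $\delta_0$ is a sufficiently small fixed constant. For comparison, $R_m$ has order $\lambda^2$. Recall that $\theta=k_*X_0(\lambda)/\varepsilon$.

**Theorem 1.** *There is $\nu_0>0$ such that the following statements hold for $0<\nu\le\nu_0$ and $0<\lambda\le\Lambda$.*

(i) *Equation (4) has a symmetric solution with $\sup_{\mathbb R}|r-R\mathbf 1|=\lambda^4\tilde O(\varepsilon^2)$. As $X\to\pm\infty$, it converges exponentially to the periodic solution $\Phi(X\pm\pi/2q)$ in (12), with*
$$
a=\frac{2\pi\varpi\,(\mathbf e^\dagger\mathbf 1)}{k_*^2}\,\varepsilon^3\sqrt{\lambda^2+\tfrac12}\;e^{-\pi k_*/\ell}\big[\sin\theta+\tilde O(\varepsilon)\big].
$$

(ii) *There is a continuous real function $\Theta=\sin\theta+\tilde O(\varepsilon)$ of the parameters such that a single-hump solitary wave exists if and only if $\varpi\Theta=0$. When it exists, it is unique.*

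*Proof.* Take $H=H'=\sigma-\varepsilon$. Lemmas 2 and 4 give
$$
\mathbf e^\dagger\hat f(p)=4\pi b\,(\mathbf e^\dagger\mathbf 1)\,p^{-2}e^{-p\sigma}\,\Theta_a,\qquad \Theta_a=\sin\theta+\tilde O(\varepsilon).
$$
By (14), $\int s'=2$, and $q=p+O(a)$,
$$
-i\hat g(p)=\varepsilon\varpi\,\mathbf e^\dagger\hat f(p)-2a+O(\tilde a|a|).
$$
This expression is real and continuous in $a$. Its first term is $O(\varepsilon^3/\Xi)$, so it has opposite signs at $a=\pm\varepsilon^3|\log\varepsilon|/\Xi$. At an intermediate zero, we obtain a solution of (6). Since $p\sigma=\pi k_*/\ell$, this proves (i).

For (ii), put $\Theta=\Theta_0$. If $\varpi\Theta=0$, the solution of (16) with $a=0$ is a single-hump solitary wave.

Conversely, let $r$ be such a wave. By Section 2.1 and Lemma 4, it is the unique solution of (16) for $H=H'=0$, and $\hat g(p)=0$. Suppose that it solves (16) for $H=H'=H_0$, and let $H_1=\min(H_0+1,\sigma-\varepsilon)$. The solution for $(H,H')=(H_1,H_0)$ restricts to the solution for $(H_0,H_0)$, so it extends $r$. Because $\hat g(p)=0$, the function $\mathcal Og$ is independent of $H'$. The extension therefore also solves (16) for $H=H'=H_1$. After finitely many steps, we reach $H=\sigma-\varepsilon$, and hence $\varpi\Theta=0$. ∎

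All of these solutions have $1+r>0$, so the particles remain in contact.

## 3 A Woodpile Chain

### 3.1 Dispersion Relation

Set $r_n=r(n-ct)$ in (1), and eliminate the relative displacement of the resonators. One can recover that quantity from $r$ by differencing the first equation in (1). Define
$$
S=4\sin^2(k/2),\qquad \Gamma=c^2k^2\Big(1+\frac{\mu\kappa}{\kappa-\mu c^2k^2}\Big),\qquad \mathcal D=\Gamma-S .
$$
We obtain (4) with $\mathcal A_0=(\kappa-\mu c^2k^2)\mathcal D$ and $\mathcal A_1=(\kappa-\mu c^2k^2)S$. Thus $K=1/(\Upsilon-1)$, where $\Upsilon=\Gamma/S$.

The speed of sound is given by $c_s^2=1/(1+\mu)$. At $c=c_s$,
$$
\Upsilon=1+\gamma_0k^2+O(k^4),\qquad \gamma_0=\frac1{12}+\frac{\mu^2}{(1+\mu)^2\kappa}.
$$
We define the speed and the dispersion coefficient by
$$
\Upsilon(i\ell)=1,\qquad \gamma=\frac{\mathrm d\Upsilon}{\mathrm d(k^2)}\Big|_{k=i\ell}. \tag{19}
$$
Then $c^2=c_s^2(1+\gamma_0\ell^2+O(\ell^4))$ and $\gamma=\gamma_0+O(\ell^2)$.

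We now locate the real roots at $c=c_s$. For $0<\mu c^2k^2<\kappa$, we have $\Gamma>k^2>S$. Beyond this interval, $\Gamma/k^2$ increases strictly from $-\infty$ to $c^2$, so $\mathcal D$ has a root. At a root with $k\le2\pi$, we have $\mathcal D'>0$ because $S/k^2$ decreases. At a root with $k>2\pi$, we have $\Gamma'\ge2c^2k>2\ge|S'|$. There is therefore exactly one positive root $k_*$, and it is simple.

For large $|k|$ near the real axis, $K=O(k^{-2})$. By Rouché's theorem, for small $\ell$ the only possible poles of $K$ in a fixed thin strip are $\pm i\ell$ and $\pm k_*$. We subtract their principal parts. The remainder is uniformly bounded on the boundary of the strip, and hence inside it by the maximum principle. This proves (5), with $\mathbf e=1$ and $\varpi=\gamma S(k_*)/\mathcal D'(k_*)$.

### 3.2 Oscillations and Anti-Resonances

Theorem 1 now gives the following result.

**Theorem 2.** *For small $\nu$ and all $\lambda\in(0,\Lambda]$, the woodpile chain has a nanopteron whose relative displacement oscillates with first-harmonic amplitude (3), where*
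$$
\mathcal K=\frac{4\sin^2(k_*/2)}{k_*^2\,\mathcal D'(k_*)}.
$$
*It has a single-hump solitary wave if and only if $k_*\in2\pi\mathbb N$ or $\Theta=0$.*

The first alternative is the condition $\kappa(1+\mu)/(\mu c^2)=(2\pi j)^2$ of [7, 8]. The second comes from the contact-loss points, and we show in Section 4.2 that it occurs frequently.

For small $\eta$, the exponential factor in (3) agrees with that of [1], whose long-wavelength parameter is $\ell/2$. The formula in [1] contains neither of the two oscillating factors.

## 4 A Diatomic Granular Chain

### 4.1 Dispersion Relation

Set $r_n=r^{(1)}(n-ct+\tau)$ for even $n$ and $r_n=r^{(2)}(n-ct-\tau)$ for odd $n$, where
$$
\tanh(2\tau\ell)=\frac{1-\mu}{1+\mu}\tanh\ell .
$$
With $\beta=1/\mu$ and $B(k)=(e^{-ik}+\beta e^{ik})e^{-2i\tau k}$, equation (2) becomes (4), with
$$
\mathcal A_1=\begin{pmatrix}1+\beta&-B(k)\\-B(-k)&1+\beta\end{pmatrix},\qquad \mathcal A_0=c^2k^2-\mathcal A_1 .
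$$
The eigenvalues of $\mathcal A_1$ are
$$
\omega_\pm^2=1+\beta\pm\sqrt{(1+\beta)^2-4\beta\sin^2k}.
$$
Our choice of $\tau$ gives $B(i\ell)=B(-i\ell)$. The eigenprojection for $\omega_-^2$ is therefore exactly $P$ at $k=\pm i\ell$.

We define $c$ and $\gamma$ by (19), with $\Upsilon=c^2k^2/\omega_-^2$. In this case,
$$
c_s^2=\frac2{1+\mu},\qquad \gamma_0=\frac13-\frac{\mu}{(1+\mu)^2}.
$$

Consider real $k$ and $c=c_s$. Since $|B|\ge(1+\beta)|\cos k|$,
$$
\omega_-^2\le2c_s^2(1-|\cos k|)<c_s^2k^2\quad\text{for }k\ne0 .
$$
Put $\mathcal D=c^2k^2-\omega_+^2$. Since $|B|\ge\beta|\sin2k|$, we have $|(\omega_+^2)'|\le2$. At a positive root of $\mathcal D$, we have $2c^2k=2c\,\omega_+\ge2\sqrt{2\beta}>2$. Thus $\mathcal D$ has exactly one positive root $k_*$, and it is simple.

The argument of Section 3.1 gives (5), with
$$
\varpi=\frac{\gamma c^2k_*^2}{\mathcal D'(k_*)},\qquad \mathbf e=\frac1{\sqrt2}\begin{pmatrix}-ie^{i\psi/2}\\ ie^{-i\psi/2}\end{pmatrix},\qquad \psi=(1-2\tau)k_*+\arg(1+\mu e^{-2ik_*}).
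$$

It remains to check that $\mathbf e^\dagger\mathbf 1=\sqrt2\sin(\psi/2)$ is positive. At $\ell=0$, we have $1-2\tau=2\mu/(1+\mu)$. As a function of $k_*$, the angle $\psi$ then increases strictly from $0$, because $\operatorname{Re}[z/(1+z)]\le\mu/(1+\mu)$ for $|z|=\mu$. Also $k_*\le(1+\mu)/\eta$. Hence $0<\psi<2\eta+\pi/2<2\pi$, and these inequalities persist for small $\ell$.

### 4.2 Oscillations and Anti-Resonances

**Theorem 3.** *For small $\nu$ and all $\lambda\in(0,\Lambda]$, the diatomic chain has a nanopteron in which each contact oscillates with first-harmonic amplitude (3), where*
$$
\mathcal K=\frac{c^2\sin(\psi/2)}{\mathcal D'(k_*)}>0 .
$$
*It has a single-hump solitary wave if and only if $\Theta=0$.*

This follows directly from Theorem 1. In particular, no single-hump anti-resonance is missed: each one satisfies
$$
k_*X_0(\lambda)/\varepsilon=j\pi+\tilde O(\varepsilon)
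$$
for an integer $j$. Conversely, $\Theta$ vanishes on every parameter path along which $\theta$ passes from $(j-\frac12)\pi$ to $(j+\frac12)\pi$.

**Corollary.** *Fix a nondegenerate compact interval $I\subset(0,1)$, and fix $\kappa$ for the woodpile chain. For small $\nu$, the following statements hold in both chains.*

(i) *For every $\lambda\in(0,\Lambda]$, at least $C^{-1}\nu^{-1/2}$ values of $\eta\in I$ give a single-hump solitary wave.*

(ii) *If $\Lambda$ is large enough, every $\eta\in I$ gives single-hump solitary waves at no fewer than $C^{-1}\nu^{-1/2}$ speeds.*

*Proof.* As $\nu\to0$, the quantity $\sqrt\nu\,\theta$ converges uniformly to $k_*|_{\ell=0}\sqrt{\gamma_0}\,X_0(\lambda)$. The factor $k_*|_{\ell=0}\sqrt{\gamma_0}$ is analytic in $\eta$ and unbounded as $\eta\to0$, so it is nonconstant on $I$. Thus $\theta$ varies by at least $C^{-1}\nu^{-1/2}$ across $I$, which proves (i).

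For (ii), the function $T$ has the same sign as $R$, so (8) gives $X_0\ge\lambda^{-1}\log R_m$. By (7), $\lambda^2\le\log(1+R_m)$. Hence $X_0\to\infty$ as $\lambda\to\infty$, and the same argument applies when we vary $\lambda$. ∎

For a woodpile chain with $k_*|_{\ell=0}\notin2\pi\mathbb N$, the waves in (ii) violate the condition of [7, 8]. In this range of exponents, solitary waves are therefore not confined to that condition, which addresses the question in [8].

### 4.3 Comparison with Earlier Results for $\alpha=3/2$

**This subsection is heuristic.** In [1], the anti-resonance phase is an integral of the local frequency $(1+r)^{1/4}$ between two poles of the KdV approximation. Near these poles, and in the long-wavelength limit, that approximation is
$$
1+r\approx\frac{z^2-9}{z^2-1},
$$
where $z$ is a shifted lattice coordinate. The poles are at $z=\pm1$, but the overlap vanishes at $z=\pm3$.

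Theorem 3 suggests that one should integrate between the zeros. Along a path just below the real axis, the two choices give
$$
I_{\rm poles}=\int_{-1}^1|1+r|^{1/4}\,\mathrm dz\approx4.1,\qquad I_{\rm zeros}=I_{\rm poles}+\sqrt2\int_1^3|1+r|^{1/4}\,\mathrm dz\approx7.7 .
$$
We estimated these values by hand using beta integrals. The predicted spacings $2\pi/I$ in $1/\eta$ are about $1.5$ and $0.8$, respectively.

The simulations in [1] found anti-resonances at $\eta\approx0.32$, $0.25$, $0.22$, and $0.19$. Their mean spacing in $1/\eta$ is about $0.7$. Using the contact-loss points thus nearly doubles the number of predicted anti-resonances, as the simulations require.

## 5 Conclusions and Discussion

For exponents near $1$, we proved an explicit formula for the tails of nanoptera in both chains, and we characterized their symmetric single-hump solitary waves. The analysis needs neither a small mass ratio nor a weakly nonlinear wave. It also remains valid as $\lambda\to0$ with $\alpha$ fixed. In that limit, the core is asymptotic to a KdV soliton on the real axis, but the tail is still determined by the contact-loss points.

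Three limitations remain. We have not quantified $\nu_0$, so the Hertzian case is not proved. Our estimates are not uniform as $\eta\to0$ with $\alpha$ fixed, which is the limit in [1]. Finally, we have not studied multi-hump waves or stability.

## Appendix A: Proofs of the Linear Estimates

### A.1 Proof of Lemma 3

**(a)** The symbol $M$ is square-integrable on horizontal lines in a fixed strip. Its inverse transform $\check M$ therefore satisfies $\int e^{|\xi|/C}|\check M|\,\mathrm d\xi\le C$. Both bounds follow from
$$
\mathcal Mg(X)=\int\check M(\xi)\,g(X-\varepsilon\xi)\,\mathrm d\xi,\qquad W(X-\varepsilon\xi)\le e^{C\varepsilon|\xi|}W(X).
$$

**(b)** For the first bound, move the Fourier integral toward $y=-H$ and split it at $x=0$. For the second, write $\mathcal Og$ as an integral along the outward ray plus
$$
\tfrac12\hat g(p)\,e^{ipX}\big[\operatorname{sgn}x-s(X+iH')\big].
$$
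The ray integral is at most $[g]Wd^{-3}$. By (11) and $p\ge5$, the other term is at most
$$
C[g](1+\sigma-H)^{-4}e^{-(H-|y|)}(1+|x|)^{-3}e^{-\lambda|x|}\le C[g]Wd^{-3}.
$$

**(c)** Normalize so that $|g|\le Wd^{-5}$. On the real axis, put $t=\lambda X$. Then $\lambda^{-2}L=-\partial_t^2+1-\lambda^{-2}V$. The potential is $O(e^{-|t|/2})$. It is continuous in $\lambda\in[0,\Lambda]$, with limit $3\operatorname{sech}^2(t/2)$ at $\lambda=0$.

After we invert $1-\partial_t^2$, the operator is a compact perturbation of the identity on even continuous functions that are $O(e^{-|t|/4}/(1+|t|))$. It is injective, because the only bounded homogeneous solutions are multiples of the odd derivative of the wave. The inverse is therefore uniformly bounded, and
$$
|U|+d|U'|\le CWd^{-3} \tag{20}
$$
on $\mathbb R$.

The differential equation continues $U$ analytically. We propagate (20) along each vertical line using
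$$
|U_{yy}|\le(\lambda^2+|V|)|U|+Wd^{-5}.
$$
By Lemma 1(c), there is $K_0$ such that $\lambda^2+|V|\le13/D^2+K_0^2\lambda^2$ for $d\ge K_0$. We divide the line into three parts, some of which may be empty.

1. For $d\ge\max(K_0,1/(K_0\lambda))$, the coefficient is $O(\lambda^2)$ and the length is $O(1/\lambda)$. The weight changes by a bounded factor, so Gronwall's inequality preserves (20).

2. For $K_0\le d\le1/(K_0\lambda)$, put $\bar U=Wd^{-3}$. Direct differentiation gives $3/d\le-\partial_d\bar U/\bar U\le4/d$ and
$$
\frac{\partial_d^2\bar U}{\bar U}\ge\frac{12}{d^2}+\frac5{D^2}\ge\lambda^2+|V|+\frac3{d^2}.
$$
A multiple of $\bar U$ is thus a supersolution of the Volterra inequality, and (20) persists.

3. For $d\le K_0$, the length is bounded, and $\int|V|\,\mathrm dy\le C$ by Lemma 1(b). Gronwall's inequality again applies. ∎

### A.2 Proof of (15)

The supremum part of the norm follows from (13). For the ray integrals, take $x\ge0$; the other side is the same. Replacing $\Phi^\sharp$ by $\Phi_+$ changes the integrand by $O(\tilde aE)|h|$, which (10) controls.

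For the remaining analytic integrand, deform the ray so that it runs vertically to the real axis and then along it. At a point $Z$ on this path, (13) gives
$$
|e^{\pm ip(X-Z)}N'(\Phi_+(Z))|\le C\tilde a\,e^{-p(H-|y|)},\qquad y=\operatorname{Im}X.
$$
The integral of $Wd^{-3}$ along the path is at most $C(Wd^{-2})(X)$. Since $e^{-p(H-|y|)}\le C/d$, the bound follows. ∎
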